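# Optimal fast rates for vector quantization under a margin condition, and a new lower bound for the slow rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under Levrard's margin condition, the best known bound on the excess distortion of $k$-means is of order $(k+\log\nu)/(np)$. Here $p\le 1/k$ is the smallest cell mass and $\nu$ is the number of optimal codebooks. We remove the factor $1/p$. We show that the term $\log\nu$ is necessary for empirical risk minimization, and that a sample-splitting estimator avoids it. This determines the minimax fast rate in every dimension. We also show that, if local minima are not uniformly separated from global ones, the minimax risk is at least of order $\sqrt{k\log k/(n\log\log k)}$. So the classical lower bound $\sqrt{k/n}$ is not the minimax rate of $k$-means.

## 1. Setting and previous results

Let $H$ be a separable Hilbert space of dimension $d\le\infty$, and let $\mathbb B$ be its closed ball of radius $M$. Let $k\ge2$, and let $P$ be a distribution on $\mathbb B$ whose support has more than $k$ points. For a codebook $\mathbf c=(c_1,\dots,c_k)$ put
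$$\gamma(\mathbf c,x)=\min_j\|x-c_j\|^2,\qquad R(\mathbf c)=P\gamma(\mathbf c,\cdot),\qquad R^*=\min R,\qquad \ell(\mathbf c)=R(\mathbf c)-R^*.$$
Projecting code points onto $\mathbb B$ increases no loss, so we take codebooks in $\mathbb B^k$. Let $P_n$ be the empirical measure of an i.i.d. $n$-sample, and let $\hat{\mathbf c}$ minimize $P_n\gamma(\mathbf c,\cdot)$. The letters $c,C$ denote positive absolute constants.

Let $\mathcal M$ be the set of optimal codebooks and $\nu$ their number up to relabeling. Over all of $\mathcal M$, let $B$ be the smallest distance between two code points of a codebook, and $p$ the smallest mass of a Voronoi cell. Let $N(\mathbf c^*)$ be the union of the pairwise intersections of the closed cells of $\mathbf c^*$. The **margin condition** with radius $r_0$ is
$$P\{x:\operatorname{dist}(x,N(\mathbf c^*))\le t\}\le\frac{Bp}{128M^2}\,t\qquad(0\le t\le r_0,\ \mathbf c^*\in\mathcal M).\tag{MC}$$
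This is the form used in [L15]. It is implied by the form in [L13].

We use the following facts from [L15, §2]. Optimal codebooks exist, $B$ and $p$ are positive, $P(N(\mathbf c^*))=0$, and each optimal code point is the centroid of its cell. Under (MC), $\mathcal M$ is finite, and the infimum $\varepsilon$ of $\ell$ over non-optimal local minimizers is positive. Put
$$\delta=\min\Big\{\varepsilon,\ \frac{pB^2r_0^2}{64M^2}\Big\},\qquad \kappa_0=\frac{4kM^2}{\delta}.$$

**Fast rates.** The main theorem of [L13] gives two bounds in $\mathbb R^d$, with leading terms $\kappa_0|\mathcal M|^2R^*/n$ and $\kappa_0M^2kd\log(4|\mathcal M|\sqrt{kd})/n$. Levrard [L15, Theorem 3.1] then removed the dimension: with probability at least $1-e^{-z}$,
$$\ell(\hat{\mathbf c})\le C\,\frac{kM^4}{\delta}\cdot\frac{k+\log\nu+z}{n}.\tag{1}$$
The best bound I know of is [L18, Theorem 1]:
$$\mathbb E\,\ell(\hat{\mathbf c})\le C\,\frac{M^2(k+\log\nu)}{np}+\text{remainder},\tag{2}$$
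where the remainder is exponentially small for $n\gg k^2M^4/\delta^2$.

For lower bounds, [L18, Proposition 7] considers a class $\mathcal D$ of distributions satisfying (MC) with $B,r_0\ge cMk^{-1/d}$, $p\ge1/k$ and $\varepsilon\ge cM^2k^{-1-2/d}$. For $n\ge k$,
$$\inf_{\tilde{\mathbf c}}\sup_{P\in\mathcal D}\mathbb E\,\ell(\tilde{\mathbf c})\ge c\,M^2k^{1-2/d}/n,\tag{3}$$
where the infimum is over all estimators. As [L18] points out, a factor $1/p\sim k$ separates (2) from (3), even when $d=\infty$.

**Slow rates.** Put $L_n=\min\{k^2,\ k\log k\,\log^2(2+n/k)\}$. For every $P$ on $\mathbb B$, the bounds of Biau, Devroye and Lugosi [BDL] and of Appert and Catoni [AC] give
$$\ell(\hat{\mathbf c})\le CM^2\sqrt{(L_n+z)/n}\quad\text{with probability at least }1-e^{-z}.\tag{4}$$
Cohen-Addad, Lattanzi and Schwiegelshohn [CLS] improved the expected rate to $M^2\sqrt{k\log k/n}$. The best lower bound I know of is $M^2\sqrt{k^{1-4/d}/n}$. It is due to Bartlett, Linder and Lugosi [BLL], and was extended to margin classes in [L13, L15].

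## 2. Results

For $\mathbf c^*\in\mathcal M$, let $\Sigma_j$ be the covariance operator of $P$ conditioned on the $j$-th cell. Define
$$V=\max_{\mathbf c^*}\sum_j\operatorname{tr}\Sigma_j,\qquad v=\max_{\mathbf c^*,j}\|\Sigma_j\|_{\rm op}.$$
Then $V\le\min\{kM^2,R^*/p\}$ and $v\le\min\{V,M^2\}$. With $\bar z=z+\log k$, put
$$\Psi_n(z)=\frac{V+vz}{n}+\frac{M^2\bar z}{n}\min\Big\{1,\frac{\bar z}{np}\Big\}\ \le\ \frac{2M^2(k+z)}{n}.$$

A *Lloyd step* replaces each code point by the mean of the data in its cell, and leaves it fixed if the cell is empty. The *split estimator* $\check{\mathbf c}$ minimizes the empirical risk on the first $\lfloor n/2\rfloor$ observations, then makes $n$ Lloyd steps on the remaining observations. It has no tuning parameter.

**Theorem 1.** *Assume (MC) and let $z\ge1$.*

*(a) For every $n$, with probability at least $1-10e^{-z}$, either $\ell(\hat{\mathbf c})\ge\delta$ or $\ell(\hat{\mathbf c})\le C\Psi_n(z+\log\nu)$.*

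*(b) There is an absolute constant $C_0$ such that, if $n\ge C_0M^4\delta^{-2}(L_n+z)$, each of the following holds with probability at least $1-11e^{-z}$:*
$$\ell(\hat{\mathbf c})\le C\Psi_n(z+\log\nu)\le\frac{2CM^2(k+\log\nu+z)}{n},$$
$$\ell(\check{\mathbf c})\le C\Psi_n(z)\le\frac{2CM^2(k+z)}{n}.$$

Part (b) improves the rate in (2) by the factor $1/p\ge k$, under the same hypothesis. Moreover $\ell\le\ell^2/\delta$ whenever $\ell\ge\delta$. So (a) and (4) give, for every $n$ and with probability at least $1-11e^{-z}$,
$$\ell(\hat{\mathbf c})\le C\frac{M^2(k+\log\nu+z)}n+C\frac{M^4(L_n+z)}{n\delta}.$$
This improves (1), since $L_n\le k^2$ and $\delta\le M^2$.

**Theorem 2.**

*(a) For every $d\le\infty$ and all $n\ge n_0(k)$,*
$$\inf_{\tilde{\mathbf c}}\sup_{P\in\mathcal D}\mathbb E\,\ell(\tilde{\mathbf c})\asymp\frac{M^2k^{1-2/d}}{n},$$
*with absolute constants. The split estimator attains this rate.*

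*(b) Let $k=2$ and $M=1$. For every $\nu\ge2$ there is a distribution on $\mathbb R^\nu$ with $\nu$ optimal codebooks, satisfying (MC) with $B,r_0\ge1/4$, such that*
$$\liminf_{n\to\infty}n\,\mathbb E\,\ell(\hat{\mathbf c})\ge c\log\nu,\qquad\limsup_{n\to\infty}n\,\mathbb E\,\ell(\check{\mathbf c})\le C.$$

The last theorem describes what happens when $\varepsilon$ is not bounded below.

**Theorem 3.** *There are absolute constants $c,k_0$ such that, for $k\ge k_0$, $d\ge k\log k$ and $n\ge1$,*
$$\inf_{\tilde{\mathbf c}}\sup_P\mathbb E\,\ell(\tilde{\mathbf c})\ \ge\ cM^2\min\Big\{1,\sqrt{\frac{k\log k}{n\log\log k}}\Big\}.$$
*The supremum is over finitely supported distributions on $\mathbb B$. For $n\ge n_1(k)$ it may be restricted to those satisfying (MC) with $B,r_0\ge cM$ and $p\ge1/(4k)$.*

Thus no estimator achieves $O(M^2\sqrt{k/n})$ uniformly, and the bound of [CLS] is optimal up to a factor $\sqrt{\log\log k}$. I do not close that last gap, and I do not claim that the sample-size threshold in Theorem 1(b) is optimal.

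## 3. Proof of Theorem 1

We show that the Lloyd step contracts towards each optimal codebook. Lloyd's algorithm was studied under (MC) in [L18, CLR], and Lemmas 1 and 2 refine [L15, Proposition 2.2]. The gain comes from weighting the norm by the cell masses, and from controlling all misassigned points by one real statistic. A related local analysis, for uniform sampling from finite data sets, appears in [CK].

Put $\rho=Br_0/(4M)$ and $r=\sqrt p\,\rho$, so that $\delta=\min\{\varepsilon,r^2/4\}$. Since $N(\mathbf c^*)$ meets $\mathbb B$ and $B\le2M$, the inequality in (MC) fails at $t=2M$. Hence $r_0<2M$, $\rho\le M$ and $\delta\le pM^2/4$.

Fix $\mathbf c^*\in\mathcal M$, with Voronoi partition $(A_j)$ and masses $p_j$. For $u\in H^k$ let
$$\|u\|_*^2=\sum_jp_j\|u_j\|^2,\qquad\|u\|_\infty=\max_j\|u_j\|\le\|u\|_*/\sqrt p.$$
Let $\mathcal U(\mathbf c^*)=\{\mathbf c\in\mathbb B^k:\|\mathbf c-\mathbf c^*\|_*\le r\}$. On this set $\|\mathbf c-\mathbf c^*\|_\infty\le\rho$.

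For $x\in A_j$ define
$$g(x)=\min_{i\ne j}\big(\|x-c_i^*\|^2-\|x-c_j^*\|^2\big).$$
The $i$-th term equals $2\|c_i^*-c_j^*\|$ times the distance from $x$ to the bisector of $c_i^*$ and $c_j^*$. Any segment from $x$ to that bisector meets $N(\mathbf c^*)$. So $g(x)\ge2B\operatorname{dist}(x,N(\mathbf c^*))$, and (MC) gives
$$P(g\le t)\le\frac{pt}{256M^2}\qquad(0\le t\le8M\rho).\tag{5}$$

Let $\mathbf c=\mathbf c^*+u\in\mathbb B^k$. Passing from $\mathbf c^*$ to $\mathbf c$ changes each squared distance to a point of $\mathbb B$ by at most $4M\|u\|_\infty$. Therefore
$$\|x-c_j\|^2-\|x-c_i\|^2\le8M\|u\|_\infty-g(x)\qquad(x\in A_j\cap\mathbb B,\ i\ne j).\tag{6}$$

**Lemma 1.** *If $\mathbf c=\mathbf c^*+u\in\mathcal U(\mathbf c^*)$, then $\frac78\|u\|_*^2\le\ell(\mathbf c)\le\|u\|_*^2$.*

*Proof.* The centroid condition gives $\sum_jP(\|x-c_j\|^2\mathbf 1_{A_j})=R^*+\|u\|_*^2$. By (6), and then by integrating (5),
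$$0\le\|u\|_*^2-\ell(\mathbf c)\le P(8M\|u\|_\infty-g)_+\le\tfrac18p\|u\|_\infty^2\le\tfrac18\|u\|_*^2.\qquad\square$$

**Lemma 2.** *If $\ell(\mathbf c)<\delta$, then $\mathbf c\in\mathcal U(\mathbf c^*)$ for some $\mathbf c^*\in\mathcal M$.*

*Proof.* Let $F=\mathbb B^k\setminus\bigcup_{\mathbf c^*}\mathcal U(\mathbf c^*)$. This set is relatively open because $\mathcal M$ is finite. Suppose that $\beta=\inf_F\ell<\delta$.

Take a minimizing sequence $\mathbf c^t\in F$ that converges weakly to some $\mathbf c\in\mathbb B^k$, with $\|c_j^t-c_j\|^2\to a_j$ for each $j$. If $\theta_t\to\theta$ in $[0,1]$, dominated convergence gives
$$\ell\big(\mathbf c+\theta_t(\mathbf c^t-\mathbf c)\big)\to P\min_j\big(\|x-c_j\|^2+\theta^2a_j\big)-R^*\le\beta.\tag{7}$$
The inequality holds because the limit is nondecreasing in $\theta$ and equals $\beta$ at $\theta=1$. In particular $\ell(\mathbf c)\le\beta$.

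Suppose $\mathbf c\in F$. Then $\mathbf c$ is a non-optimal local minimizer on $\mathbb B^k$. It is also one on $H^k$, since projection onto $\mathbb B^k$ is continuous and does not increase $R$. So $\beta\ge\varepsilon$, a contradiction.

Otherwise $\mathbf c\in\mathcal U(\mathbf c^*)$ for some $\mathbf c^*$. Each segment $[\mathbf c,\mathbf c^t]$ then contains a point at $\|\cdot\|_*$-distance exactly $r$ from $\mathbf c^*$. Lemma 1 and (7), along a subsequence, give $\beta\ge7r^2/8>\delta$, again a contradiction. $\square$

**Lemma 3.** *Fix $\mathbf c^*\in\mathcal M$ and $z\ge1$ with $\bar z\le np/32$. With probability at least $1-10e^{-z}$, the following holds for all $\mathbf c\in\mathcal U(\mathbf c^*)$. Every cell of $\mathbf c$ contains data, and the Lloyd step $T$ satisfies*
$$\|T\mathbf c-\mathbf c^*\|_*\le\tfrac12\|\mathbf c-\mathbf c^*\|_*+\xi,\qquad\text{where }\xi^2=C\Psi_n(z).$$

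*Proof.* We use three events.

(E1) *$P_nA_j\ge\frac34p_j$ for all $j$.* By Chernoff's bound this fails with probability at most $ke^{-np/32}\le e^{-z}$.

(E2) *$P_n(g\le t)\le2P(g\le t)+z/n$ for all $t$.* By the quantile transform it suffices to treat $n$ uniform variables. Failure implies that, for some integer $i>z$, at least $i$ of them lie below $(i-z)/(2n)$. By the exponential Markov inequality, this has probability at most
$$\sum_{i>z}e^{(e-1)(i-z)/2-i}\le e^{-z}\sum_{i>z}e^{-0.14(i-z)}\le8e^{-z}.$$

(E3) Let $Z(x)=\big(p_j^{-1/2}(x-c_j^*)\mathbf 1_{A_j}(x)\big)_{j\le k}\in H^k$. It is centered, has covariance $\bigoplus_j\Sigma_j$, and satisfies $\|Z\|\le2M/\sqrt p$. So $\mathbb E\|P_nZ\|\le\sqrt{V/n}$, and every unit linear functional of $Z$ has variance at most $v$. Talagrand's inequality in Bousquet's form [Bo] gives, with probability at least $1-e^{-z}$,
$$\|P_nZ\|\le C\Big(\sqrt{\frac Vn}+\sqrt{\frac{vz}n}+\frac{Mz}{n\sqrt p}\Big).$$

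Assume all three events. Let $\mathbf c=\mathbf c^*+u\in\mathcal U(\mathbf c^*)$ have Voronoi partition $(W_j)$. Let $\pi$ be the fraction of the data labeled differently by $(W_j)$ and $(A_j)$. By (6), these points satisfy $g\le8M\|u\|_\infty$. So (5) and (E2) give
$$\pi\le\frac{p\|u\|_\infty}{16M}+\frac zn\le\frac p8.$$
Hence $P_nW_j\ge p_j/2$ by (E1).

Now $(T\mathbf c)_j-c_j^*=P_n[(x-c_j^*)\mathbf 1_{W_j}]/P_nW_j$, and $\sum_jP_n(W_j\triangle A_j)=2\pi$. Replacing $W_j$ by $A_j$ in the numerator gives
$$\|T\mathbf c-\mathbf c^*\|_*\le2\|P_nZ\|+\frac{8M\pi}{\sqrt p}\le\frac12\sqrt p\,\|u\|_\infty+2\|P_nZ\|+\frac{8Mz}{n\sqrt p}.$$
Together with (E3) this proves the claim. $\square$

*Proof of Theorem 1(a).* Put $z'=z+\log\nu$. If $z'+\log k>np/32$, then $\Psi_n(z')\ge pM^2/1024\ge\delta/256$, and the claim is trivial.

Otherwise apply Lemma 3 with $z'$ to each of the $\nu$ optimal codebooks. Its conclusion is invariant under relabeling, so with probability at least $1-10e^{-z}$ it holds for all of $\mathcal M$. If $\ell(\hat{\mathbf c})<\delta$, Lemma 2 places $\hat{\mathbf c}$ in some $\mathcal U(\mathbf c^*)$. An empirical minimizer satisfies $T\hat{\mathbf c}=\hat{\mathbf c}$. Hence $\|\hat{\mathbf c}-\mathbf c^*\|_*\le2\xi$, and $\ell(\hat{\mathbf c})\le4\xi^2$ by Lemma 1. $\square$

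*Proof of Theorem 1(b).* The first bound follows from (a) and (4).

For the second, (4) shows that the first-half minimizer has excess risk below $\delta$ with probability at least $1-e^{-z}$. It then lies in some $\mathcal U(\mathbf c^*)$, where $\mathbf c^*$ depends only on the first half. Condition on the first half, and apply Lemma 3 to the second half and this single $\mathbf c^*$.

We have $L_n\ge k/4$ and $\delta\le pM^2/4$. So for large $C_0$ the hypothesis of Lemma 3 holds, and $\xi^2\le\delta\le r^2/4$. The Lloyd iterates therefore stay in $\mathcal U(\mathbf c^*)$, and
$$\|\check{\mathbf c}-\mathbf c^*\|_*\le2^{-n}r+2\xi.$$
Since $4^{-n}r^2\le M^2/n^2\le\Psi_n(z)$ and $\Psi_{\lceil n/2\rceil}\le4\Psi_n$, Lemma 1 finishes the proof. $\square$

## 4. Proof of Theorem 2

**(a)** Integrate Theorem 1(b) over $1\le z\le cn\delta^2/M^4$, and use $\ell\le4M^2$ on the remaining event. For $n\ge Ck^2M^4/\delta^2$ this gives
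$$\mathbb E\,\ell(\check{\mathbf c})\le C\Big(\frac Vn+\frac{M^2\log^2(ek)}{n^2p}+M^2e^{-cn\delta^2/M^4}\Big).\tag{8}$$
The volumetric covering bound gives $R^*\le9M^2k^{-2/d}$. On $\mathcal D$ we therefore have $V\le kR^*\le9M^2k^{1-2/d}$, and also $\delta\ge cM^2k^{-5}$. For $n\ge n_0(k)$ the last two terms of (8) are at most $M^2/(kn)$. So (8) matches (3).

**(b)** Give mass $w/2$ to each of $\frac34e_i$ and $e_i$ for $i\le\nu$, and mass $1-\nu w$ to the origin. Here $w>0$ is sufficiently small in terms of $\nu$. Call $\{\frac34e_i,e_i\}$ the $i$-th ray, and put $a=7/8$.

An optimal partition $(A,A^c)$, with $0\notin A$, maximizes
$$G(A)=\frac{\|P(x\mathbf 1_A)\|^2}{P(A)}+\frac{\|P(x\mathbf 1_{A^c})\|^2}{P(A^c)}.$$
The first term is a mass-weighted average, over the rays meeting $A$, of $a^2w$ for a full ray and of $w/2$ or $9w/32$ for a split ray. If some ray is split, this term is at most $a^2w-w/(8\nu)$. The second term is $O(\nu w^2)$. So for small $w$ no ray is split.

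If $A$ consists of $t$ full rays, then $G(A)=a^2w+a^2w^2(\nu-t)/(1-tw)$, which strictly decreases in $t$. The optimal sets $A$ are therefore the $\nu$ single rays. The code points are $ae_i$ and a point near $0$. For small $w$, all atoms are at distance more than $1/4$ from the bisector, so (MC) holds with $B,r_0\ge1/4$. The bound for $\check{\mathbf c}$ follows from (8).

Let $\hat w_i$ be the empirical mass of ray $i$ and let $\hat s_i=P_n\langle x,e_i\rangle$. With probability tending to one, $\hat{\mathbf c}$ isolates the ray $I_n$ that maximizes
$$\hat G_i=\frac{\hat s_i^2}{\hat w_i}+\frac{\sum_{j\ne i}\hat s_j^2}{1-\hat w_i},$$
and $\ell(\hat{\mathbf c})\ge w(\hat s_{I_n}/\hat w_{I_n}-a)^2$. By the central limit theorem,
$$\sqrt{n/w}\,\big(\hat w_i-w,\ 8(\hat s_i-a\hat w_i)\big)_i\ \Rightarrow\ (\alpha_i,\beta_i)_i.$$
The $\beta_i$ are i.i.d. standard normal and independent of the Gaussian vector $(\alpha_i)$, which has covariance $\mathbf 1_{i=j}-w$.

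By the delta method, $I_n$ converges jointly with these variables to $I=\arg\max_i(a_1\alpha_i+a_2\beta_i)$, where $a_1\to a^2$ and $a_2\to a/4$ as $w\to0$. Adding one independent $N(0,w)$ variable to all the $\alpha_i$ makes them i.i.d. standard normal and does not change $I$. Gaussian regression then gives
$$\mathbb E\beta_I=\frac{a_2}{\sqrt{a_1^2+a_2^2}}\,\mathbb E\max_{i\le\nu}\beta_i\ge c\sqrt{\log\nu}.$$
By Fatou's lemma, $\liminf n\,\mathbb E\,\ell(\hat{\mathbf c})\ge\mathbb E\beta_I^2/64\ge c\log\nu$. $\square$

## 5. Proof of Theorem 3

We build a distribution on about $ks$ points, with $s\asymp\log k/\log\log k$, that has very many *exactly* optimal codebooks. A constant fraction of the code points may serve any disjoint family of "lines". Each line has $s$ points, and each of these points lies on exponentially many lines.

We then perturb the weights at random, as in [BLL]. There are so many lines that the optimum can use only lines on which every point gained weight. An estimator needs of order $ks/\tau^2$ observations to detect perturbations of relative size $\tau$.

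Throughout, $k$ is sufficiently large.

### 5.1 A code with many lightest words and no light triangles

Write $|f|$ for Hamming weight and $h_2$ for binary entropy. The first step of the next proof is the argument of Ashikhmin, Barg and Vlăduţ [ABV].

**Lemma 4.** *There are a prime power $q$, a constant $0<\eta<1/(16q)$, and an increasing sequence of multiples $m$ of $16$ with bounded consecutive ratios, such that the following holds. For each $m$, with $d_0=m/16$, there is a linear code $\mathcal C\subset\mathbb F_q^m$ in which:*

1. *every nonzero word has weight at least $d_0$;*
2. *at least $2^{m/100}$ words of weight $d_0$ have distinct supports;*
3. *no linearly independent $f,f'$ satisfy $|f|,|f'|,|f-f'|\le d_0+\eta m$.*

*Proof.* Let $q=l^2$, where $l$ is a large power of two. By Garcia and Stichtenoth [GS], there are smooth projective absolutely irreducible curves over $\mathbb F_q$ whose genera $g$ tend to infinity with bounded consecutive ratios, and which have at least $m=lg/2$ rational points. By Weil's bound, such a curve has at most $(1+l)^{2g}=(1+l)^{4m/l}$ divisor classes of each degree. Fix $l\ge32$ so that this is at most $2^{m/200}$.

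Fix $m$ rational points, and view their subsets of size $m-d_0$ as divisors. Since $h_2(1/16)>0.337$, for large $m$ some class contains at least $2^{0.33m}$ of these subsets. Let $\mathcal C_0$ be the code obtained by evaluating the sections of the corresponding line bundle at the $m$ points, after trivializing the fibres.

A nonzero section has at most $m-d_0$ zeros, so property 1 holds. Each subset in the class is the zero divisor of a section. So $\mathcal C_0$ has at least $2^{0.33m}$ words of weight $d_0$ with distinct supports.

Call a pair $(f,f')$ violating property 3 *bad*. Its supports $S,S'$ have sizes in $[d_0,d_0+\eta m]$ and satisfy $|S\triangle S'|\le d_0+\eta m$. Hence $|S'\setminus S|\le d_0/2+\eta m$. By the Singleton bound, each such support carries at most $q^{\eta m+1}$ words. Choosing $S$, then $S\cap S'$, then $S'\setminus S$, we find at most
$$2^{m[h_2(1/16+\eta)+1/16+\eta+h_2(1/32+\eta)]}\,q^{2\eta m+2}$$
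bad pairs. Since $h_2(1/16)+1/16+h_2(1/32)<0.601$, this is at most $2^{0.61m}$ for small $\eta$ and large $m$.

Let $\mathcal C\subset\mathcal C_0$ be the common kernel of $j$ independent uniform linear forms, where $2^{0.31m}\le q^j<q2^{0.31m}$. A bad pair survives with probability $q^{-2j}\le2^{-0.62m}$, so with probability tending to one none survives.

Nonzero words with distinct supports survive pairwise independently. The expected number of our weight-$d_0$ words that survive is at least $2^{0.02m}/q$. By Chebyshev's inequality, property 2 also holds with probability tending to one. $\square$

### 5.2 A configuration of lines

Put $\alpha=15/16$.

**Lemma 5.** *There are an integer $s\asymp\log k/\log\log k$, a set $\Omega_0$ of size at most $\min\{\sqrt k,e^{s^2}\}$, unit vectors $(u_x)_{x\in\Omega_0}$, and a family of $s$-element subsets of $\Omega_0$, called lines, with the following properties.*

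- *(G1) For $x\ne x'$ we have $\langle u_x,u_{x'}\rangle\le\alpha$, with equality exactly when $x,x'$ lie on a common line.*
- *(G2) Call distinct $x,x'$ adjacent if $\langle u_x,u_{x'}\rangle\ge\alpha-\eta$. Adjacent points have at most $s-2$ common neighbours.*
- *(G3) Two lines share at most one point. Every point lies on exactly $D_0$ lines, where $D_0\ge2^{4s}$.*

*Proof.* Take the largest $m$ in Lemma 4 with $m^m\le\sqrt k$, and the largest power $s=q^b$ with $s\le m/400$. Then $s\asymp m\asymp\log k/\log\log k$.

Let $\Omega_0$ be the set of $m\times b$ matrices with all columns in $\mathcal C$. This is an interleaved code, and the rank argument below is standard for such codes [GGR]. We have $|\Omega_0|\le s^m$, which gives the size bound.

Encode each row of $x$ by a standard basis vector of $\mathbb R^s$, concatenate, and divide by $\sqrt m$. This defines $u_x$, and $\langle u_x,u_{x'}\rangle$ is the fraction of rows on which $x$ and $x'$ agree. The lines are the cosets
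$$x+\{fh^{\mathsf T}:h\in\mathbb F_q^b\},\qquad f\in\mathcal C,\ |f|=d_0.$$
Property (G3) follows from property 2.

In a two-dimensional subcode with support size $t$, the nonzero words have average weight $tq/(q+1)$. So a matrix in $\Omega_0$ of rank at least two has at least $(1+1/q)d_0>d_0+\eta m$ nonzero rows. Adjacent points therefore differ by a rank-one matrix $fh^{\mathsf T}$ with $d_0\le|f|\le d_0+\eta m$. This proves (G1).

Let $x$, $x+fh^{\mathsf T}$ and $x+f'h'^{\mathsf T}$ be pairwise adjacent. Then $fh^{\mathsf T}-f'h'^{\mathsf T}$ has rank one. If $f,f'$ were independent, $h$ and $h'$ would be proportional. After rescaling $h=h'$, and $(f,f')$ would violate property 3. So $f'$ is a multiple of $f$, and the third point lies in the $s$-element set $x+\{fh''^{\mathsf T}:h''\in\mathbb F_q^b\}$. This proves (G2). $\square$

### 5.3 A distribution with many optimal codebooks

Let $\Omega$ be a disjoint union of copies of $\Omega_0$, placed in mutually orthogonal spaces. Since $|\Omega_0|\le\sqrt k$, we can choose the number of copies so that $N=|\Omega|$ and $\kappa=k-N$ satisfy
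$$N/800\le\kappa\le N/400.$$

Put $\theta=\eta/3$, $\mu=\alpha-\theta$ and $\lambda=\theta(s-1)$. Let $e_1,\dots,e_s$ be orthonormal. Let $(\phi_x,\psi_x)_{x\in\Omega}$ be a further orthonormal family, orthogonal to all $u_x\otimes e_i$. Define

- *light points* $y_{x,i}=u_x\otimes e_i+\sqrt\mu\,\phi_x$, of weight $1$, for $x\in\Omega$ and $i\le s$;
- *anchors* $a_x=s^{-1/2}\psi_x+\sqrt\mu\,\phi_x$, of weight $s$, for $x\in\Omega$.

Let $P_0$ be these weights divided by their total $2Ns$. There are $N(s+1)\le k\log k$ points, so they fit in $H$. Their norms are at most $\sqrt2$, and by scaling we may take $M=\sqrt2$.

The *group* of $x$ is $\{a_x,y_{x,1},\dots,y_{x,s}\}$. *Layer* $i$ is $\{y_{x,i}:x\in\Omega\}$, and it inherits the lines of $\Omega$. The inner products are as follows.

- A point $y$ of weight $w_y$ has $\|y\|^2=\mu+1/w_y$.
- Distinct points of one group have inner product $\mu$.
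- Distinct points $y_{x,i},y_{x',i}$ of one layer have inner product $\langle u_x,u_{x'}\rangle$.
- All other pairs are orthogonal.

For a set $A$ of points, let $w(A)$ be its weight. Summing over ordered pairs, put
$$E(A)=\sum_{y\ne y'\in A}w_yw_{y'}\big(\langle y,y'\rangle-\mu\big).$$
The weighted cost of a nonempty cluster $A$ about its centroid is
$$\sum_{y\in A}w_y\|y\|^2-\frac{\|\sum_{y\in A}w_yy\|^2}{w(A)}=|A|-1-\frac{E(A)}{w(A)}.\tag{9}$$

**Lemma 6.** *If a nonempty set $A$ contains $j$ anchors, then $E(A)/w(A)\le\lambda(1-j)$. Equality holds exactly when $A$ is a line, or a subset of one group that contains the group's anchor.*

*Proof.* **Case $j=0$.** Call two light points adjacent if their inner product is at least $\mu-2\theta=\alpha-\eta$. They then lie in one group, or are adjacent within one layer. Every triangle lies in a single group or a single layer. So every edge is in at most $s-2$ triangles.

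Let $t=|A|$, and let $\bar d$ be the average degree of the graph induced on $A$. We argue as in Mantel's theorem. The degrees of the two ends of an edge sum to at most $t+s-2$. Summing over edges and using Cauchy–Schwarz gives $2\bar d\le t+s-2$.

An adjacent ordered pair contributes at most $\theta$ to $E(A)$, and any other contributes at most $-2\theta$. Hence
$$E(A)/t\le\theta\bar d-2\theta(t-1-\bar d)=\theta(2\bar d-t+1)-\theta(t-1-\bar d)\le\lambda.$$
Equality holds exactly when $\bar d=t-1$, $t=s$ and all inner products between distinct points equal $\alpha$. By (G1) and (G2), this means that $A$ is a line.

For $j\ge1$, let $T$ be the set of light points of $A$, and let $T_0\subset T$ consist of those whose anchor is not in $A$. Put $t=|T|$ and $t_0=|T_0|$. Then
$$E(A)=E(T)-\mu s(j-1)(sj+2t)-2\mu st_0.$$

**Case $j\ge2$.** Using $E(T)\le\lambda t$ and $\mu s>\lambda$,
$$E(A)<\lambda t-\lambda(j-1)(sj+2t)\le-\lambda(j-1)(sj+t)=\lambda(1-j)w(A).$$

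**Case $j=1$.** We have $E(T\setminus T_0)=0$ and $E(T_0)\le\lambda t_0$. Each point of $T_0$ shares a layer with at most one point of $T\setminus T_0$, so the cross terms total at most $2\theta t_0$. Thus $E(A)\le(\lambda+2\theta-2\mu s)t_0$. This is negative if $t_0>0$, while $E(A)=0$ if $t_0=0$. $\square$

For a partition into $k$ nonempty clusters, Lemma 6 gives $\sum_AE(A)/w(A)\le\lambda(k-N)$. The lines in one fixed direction form $N\ge\kappa$ disjoint lines, so equality can be attained. By (9) we conclude:

> The optimal partitions of $P_0$ are exactly those that take $\kappa$ disjoint lines as clusters and join every other light point to its anchor.

In such a partition, the squared distance from a point $y$ to its centroid is
$$(1-\theta)(1-1/s)\ \text{ on a chosen line},\qquad\frac1{w_y}-\frac1{w(A)}\ \text{ in an anchor cluster }A.\tag{10}$$

### 5.4 Packing lines inside a random half

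The next lemma is a form of Rödl's nibble [Rö]. We include a proof because the edge size grows.

We use the read-$s$ inequality of [GLSS]. Suppose that at most $D$ indicator variables are functions of independent random variables, each of which affects at most $s$ of the indicators. Then their sum exceeds its mean by $t$ with probability at most $\exp(-2t^2/(sD))$.

**Lemma 7.** *Let $s$ be large. Consider an $s$-uniform hypergraph on at most $e^{s^2}$ vertices, in which two edges share at most one vertex. If it has $Q$ edges and maximum degree at most $D$, where $D\ge e^{2s}$, then it has at least $Q/(40D)$ disjoint edges.*

*Proof.* We describe one round, for a current hypergraph with $Q$ edges and degree bound $D\ge e^s$.

Activate each edge independently with probability $\pi=1/(sD)$. Select the active edges that meet no other active edge. Their expected number is at least $Q\pi(1-\pi)^{sD}\ge Q/(4sD)$.

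Delete all vertices of active edges. Also delete each vertex by an independent coin, chosen so that its overall survival probability is exactly $\omega=1-1/s$. This is possible because $(1-\pi)^D\ge\omega$. By Harris's inequality, each edge survives with probability at least $\omega^s$.

Fix a vertex $x$. For each edge $L\ni x$, let $I_L$ indicate that no vertex of $L\setminus\{x\}$ is deleted by its coin or by an edge other than $L$. The new degree of $x$ is at most $\sum_LI_L$. Since two edges share at most one vertex, $\mathbb EI_L=(\omega/(1-\pi))^{s-1}$, and each coin or activation affects at most $s$ of the $I_L$.

Apply the read-$s$ inequality with $t=D/s^3$, and use $\omega^{s-1}\ge1/e$ and $(1-\pi)^{-s}\le1+2/D$. All new degrees are then at most
$$D'=D\omega^{s-1}(1+s^{-2}),$$
except with probability $\zeta\le\exp(s^2-2e^s/s^7)$. In that exceptional case discard all remaining edges. The new number $Q'$ of edges satisfies
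$$\frac{\mathbb EQ'}{D'}\ge\frac{(\omega^s-\zeta)Q}{D'}\ge\Big(1-\frac2s\Big)\frac QD.$$

Since $D'\ge D/e$, we can run $s$ rounds starting from $D\ge e^{2s}$. The selected edges are disjoint. Their expected number is at least $(1-2/s)^sQ/(4D)\ge Q/(40D)$. $\square$

Give the light points independent uniform signs $\sigma_y$. Call a line *positive* if all its points have sign $+1$.

**Lemma 8.** *With probability $1-o(1)$ as $k\to\infty$, there are $\kappa$ disjoint positive lines.*

*Proof.* Consider one copy of $\Omega_0$ in one layer, and put $D=2^{2-s}D_0\ge e^{2s}$. The expected number of positive lines is $D|\Omega_0|/(4s)$.

By (G3), the number of positive lines through a given point is dominated by a binomial variable with mean $D/2$. It exceeds $D$ with probability at most $e^{-D/6}$. The event that this happens at some point contributes at most $2^sD|\Omega_0|^2e^{-D/6}\le1$ to the expected number of positive lines. By Lemma 7, the largest number of disjoint positive lines in this copy has expectation at least $|\Omega_0|/(200s)$.

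There are $sN/|\Omega_0|\to\infty$ independent copies, and each count lies in $[0,|\Omega_0|/s]$. By Chebyshev's inequality, the total is at least $N/400\ge\kappa$ with probability $1-o(1)$. $\square$

### 5.5 The lower bound

Let $0<\tau\le1/2$. Define $P_\sigma$ by moving weight $\tau\sigma_y$ to each light point $y$ from its anchor $a(y)$. Every point keeps at least half its weight. With the obvious notation for risks,
$$R_\sigma(\mathbf c)=R_0(\mathbf c)+\frac{\tau}{2Ns}\sum_y\sigma_y\big[\gamma(\mathbf c,y)-\gamma(\mathbf c,a(y))\big].\tag{11}$$
All losses lie in $[0,8]$.

**The optimum decreases.** Suppose there are $\kappa$ disjoint positive lines. Use the associated $P_0$-optimal partition with its $P_0$-centroids. By (10), the loss of $y$ minus the loss of $a(y)$ equals $1-1/s$ off the chosen lines, and is at most $(1-\theta)(1-1/s)$ on them. Hence
$$R_\sigma^*\le R_0^*+\frac{\tau(1-1/s)}{2Ns}\Big(\sum_y\sigma_y-\theta\kappa s\Big).$$
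For every $\sigma$, (11) gives $R_\sigma^*\le R_0^*+4\tau$. Now use Lemma 8, the bound $\mathbb E|\sum_y\sigma_y|\le\sqrt{Ns}$ and $\kappa\ge N/800$. For large $k$ we get
$$\mathbb E_\sigma R_\sigma^*\le R_0^*-c_1\tau,\qquad c_1=\theta/2000.\tag{12}$$

**No estimator follows it.** If $\sigma$ and $\sigma'$ differ in one sign, then
$$\mathrm{KL}(P_\sigma\|P_{\sigma'})\le\chi^2(P_\sigma\|P_{\sigma'})\le\frac1{2Ns}\Big(\frac{4\tau^2}{1/2}+\frac{4\tau^2}{s/2}\Big)\le\frac{8\tau^2}{Ns}.$$
By Pinsker's inequality, the laws of the two $n$-samples are within total variation distance $2\tau\sqrt{n/(Ns)}$.

Let $\tilde{\mathbf c}$ be any estimator. The bracket in (11), evaluated at $\tilde{\mathbf c}$, is a statistic with values in $[-8,8]$. Conditioning on all signs except $\sigma_y$ gives
$$\Big|\mathbb E\,\sigma_y\big[\gamma(\tilde{\mathbf c},y)-\gamma(\tilde{\mathbf c},a(y))\big]\Big|\le16\tau\sqrt{n/(Ns)}.$$
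Sum over the $Ns$ light points, and use $R_0(\tilde{\mathbf c})\ge R_0^*$ and (12):
$$\mathbb E\big[R_\sigma(\tilde{\mathbf c})-R_\sigma^*\big]\ge c_1\tau-8\tau^2\sqrt{n/(Ns)}.$$
Take $\tau=\min\{1/2,\ (c_1/16)\sqrt{Ns/n}\}$. The right side is then at least $c_1\tau/2$. Since $Ns\asymp k\log k/\log\log k$, this proves the stated lower bound.

**The margin parameters.** Consider a $P_0$-optimal partition. All its centroids have squared norm at least $\mu$. We compare squared distances, using (10) for a point's own centroid.

- An anchor is within squared distance $1/s$ of its own centroid. Its inner product with any other centroid is at most $1/s$, so that squared distance is at least $2\mu-2/s$.
- A light point is within squared distance $1$ of its own centroid. It is adjacent to at most one point of any line not containing it. So its inner product with the centroid of such a line, or of another group's anchor cluster, is at most $\mu-2\theta+1/s$. Those squared distances are at least $1+4\theta-2/s$.
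- A light point on a chosen line is within squared distance $1-\theta$ of its own centroid. It is at squared distance at least $1$ from the centroid of its anchor's cluster.

Thus, for large $s$, every support point prefers its own centroid to every other by at least $\theta$ in squared distance.

Fix $k$ and let $n\to\infty$, so that $\tau\to0$. There are finitely many partitions and sign vectors. So for $n\ge n_1(k)$, every $P_\sigma$-optimal partition is $P_0$-optimal, and the preference gap for its $P_\sigma$-centroids is at least $\theta/2$.

The difference $\|y-c_i\|^2-\|y-c_j\|^2$ is at most $4M\|c_i-c_j\|$ on $\mathbb B$, and it is $4M$-Lipschitz in $y$. So $B$ and the distance from the support to every $N(\mathbf c^*)$ are both at least $\theta/(8M)=\theta M/16$. Hence (MC) holds with $B,r_0\ge cM$. Finally, every cluster has weight at least $s/2$, so $p\ge1/(4N)\ge1/(4k)$. $\square$
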